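# A short proof of the Yao–Liu–Wang theorem on $t$-intersecting families with $t$-covering number at least $t+2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao, Liu and Wang determined the largest $t$-intersecting families of $k$-subsets of $[n]$ with $t$-covering number at least $t+2$, for $k\ge t+3$ and $n\ge\binom{t+3}{2}(k-t+1)^4$. We give a short, self-contained proof, with the same range of parameters and the same description of equality. The main step shows that the minimum $t$-covers of an extremal family lie in a Hamming ball of radius two, centred at the majority vote of three of them. The centre has size $t$, $t+2$ or $t+4$, and these sizes give the three extremal families.

## 1. Introduction

Let $t\ge1$. A family $\mathcal F\subseteq\binom{[n]}k$ is *$t$-intersecting* if any two members share at least $t$ points. A *$t$-cover* of $\mathcal F$, or simply a *cover*, is a set sharing at least $t$ points with every member. The least size of a cover is denoted by $\tau_t(\mathcal F)$. Two sets *meet* if they are not disjoint. We write $A+x$ and $A-x$ for adding and deleting a point, and put
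$$m=k-t.$$

There are three candidates for the largest $t$-intersecting family with $\tau_t\ge t+2$.

* **$\mathcal F_1$.** Take pairwise disjoint sets $X,B,C,\{a\}$ with $|X|=t$ and $|B|=|C|=m$. Fix $x\in X$ and $u\in C$, and put
$$E_1=B+a,\qquad E_2=C+a,\qquad E_3=B+u.$$
The family consists of the three sets $(X-x)\cup E_i$ and all $k$-sets that contain $X$ and meet each $E_i$.
* **$\mathcal F_2$.** Take disjoint sets $X,L$ with $|X|=t+2$ and $|L|=m$. The family consists of the $k$-sets that contain $X$, those that have $t+1$ points in $X$ and meet $L$, and those that have $t$ points in $X$ and contain $L$.
* **$\mathcal F_3$.** Take $X$ with $|X|=t+4$. The family consists of the $k$-sets with at least $t+2$ points in $X$.

These are Constructions 1–3 of [15]. In the notation used there, $(T,A)=(X,X-x+a)$, $(W,M)=(X,X\cup L)$ and $Z=X$, respectively. Inclusion–exclusion for $\mathcal F_1$ and direct counting for the other two give the sizes $f_i=|\mathcal F_i|$:
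$$
\begin{aligned}
f_1&=\binom{n-t}{m}-3\binom{n-k-1}{m}+\binom{n-k-2}{m}+\binom{n-2k+t-1}{m}+3,\\
f_2&=\binom{n-t-2}{m-2}+(t+2)\left[\binom{n-t-2}{m-1}-\binom{n-k-2}{m-1}\right]+\binom{t+2}{2},\\
f_3&=\binom{t+4}{2}\binom{n-t-4}{m-2}+(t+4)\binom{n-t-4}{m-3}+\binom{n-t-4}{m-4}.
\end{aligned}
$$

**Theorem 1 (Yao, Liu and Wang [15]).** *Let $k\ge t+3$ and $n\ge\binom{t+3}{2}(k-t+1)^4$. If $\mathcal F\subseteq\binom{[n]}k$ is $t$-intersecting and $\tau_t(\mathcal F)\ge t+2$, then*
$$|\mathcal F|\le\max\{f_1,f_2,f_3\}.$$
*If equality holds, then $\mathcal F$ is of the form $\mathcal F_1$, $\mathcal F_2$ or $\mathcal F_3$.*

### Previous work

For $t=1$ and large $n$ the result is due to Frankl [3]. For $t=1$ the bound is now known for all $n>2k$, by work of Frankl and Wang [7, 8] and, for $k\ge100$, Kupavskii [11]. Frankl [5] settled the case $k=t+2$.

For general $t$, the only proof of Theorem 1 that I know is the original one. It reduces the problem to studying the family $\mathcal T$ of covers of size $t+2$, and treats the three values of $\tau_t(\mathcal T)$ separately. The values $t$ and $t+1$ each need a long case analysis, and the second also uses the Shi–Frankl–Qian theorem on cross-intersecting families [14]. The value $t+2$ is handled by quoting Frankl's theorem [5]. Two further lemmas are quoted from [1].

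### What is new

The contribution of this paper is a simpler proof of Theorem 1 that quotes no external result. It rests on the following lemma.

**Lemma 2 (Ball lemma).** *Let $t\ge1$ and $m\ge3$, and let $\mathcal T\subseteq\binom{[n]}{t+2}$ be $t$-intersecting. Assume:*

> **(H)** *For every $(t+1)$-set $U$ there is a set $Y(U)$ of at most $m+1$ points that is disjoint from $U$ and meets every member of $\mathcal T$.*

*If $|\mathcal T|>\max\{4m,4t+6\}$, then there is a set $X$ of size $t$, $t+2$ or $t+4$ such that $|T\triangle X|\le2$ for all $T\in\mathcal T$.*

This lemma replaces the case analysis for $\tau_t(\mathcal T)=t+1$ and both theorems quoted from [5] and [14]. Once the centre $X$ is known, each extremal family is identified by one count. In particular, the case analysis for $\tau_t(\mathcal T)=t$ becomes the equality case of the single inequality (7) below. We also do not need to prove that the three families are maximal.

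Several ideas are borrowed. The strategy of counting minimum covers is that of [3, 15]. Section 4 uses the branching argument of Erdős and Lovász [2], written with the extremal choice familiar from spread approximation [12]. The bound (7) goes back to Frankl [3]; see also [6]. Lemma 2 is in the spirit of Kleitman's diameter theorem [9] and its stability version [4]. Other descriptions of $t$-intersecting families of $(t+2)$-sets appear in [13] and, for $t=1$, in [10].

## 2. Proof of the ball lemma

Put $K=\max\{4m,4t+6\}$. Considering $m\ge t+2$ and $m\le t+1$ separately gives
$$\max\{3m+t+2,\ \ 2m+2t+4,\ \ m+3t+5\}\le K.\tag{1}$$
By (H), a member containing a $(t+1)$-set $U$ has the form $U+y$ with $y\in Y(U)$. In particular, at most $m+1$ members contain $U$.

The symmetric difference of two distinct members has size $2$ or $4$. Call them *close* or *far* accordingly.

### Step 1. There are three pairwise far members

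Consider a subfamily of pairwise close members, two of which are $U+a$ and $U+b$. Any other has the form $U+c$ or $U-x+a+b$, and these two forms cannot both occur. So the members all contain $U$ or all lie in $U+a+b$. Hence there are at most $\lambda=\max\{m+1,t+3\}$ of them.

Since $|\mathcal T|>\lambda$, there are far members $T_1,T_2$. A member close to both consists of $T_1\cap T_2$, a point of $T_1\setminus T_2$ and a point of $T_2\setminus T_1$. There are at most four such members. If no three members were pairwise far, the members far from $T_i$ would be pairwise close, for each $i$. This would give $|\mathcal T|\le2\lambda+4\le2m+2t+4\le K$, a contradiction.

### Step 2. Take the majority vote

The *majority* of three sets is the set of points lying in at least two of them. Let $X$ be the majority of three pairwise far members $T_1,T_2,T_3$. The sets $P_i=T_i\triangle X$ are pairwise disjoint, and $|P_i|+|P_j|=4$ for $i\ne j$. So each $P_i$ is a pair, and $|X|\in\{t,t+2,t+4\}$. **If possible, choose the three members so that $|X|\ne t+2$.**

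Put $S=P_1\cup P_2\cup P_3$ and $\mathcal R=\{T\triangle X:T\in\mathcal T\}$. All sets in $\mathcal R$ have even size, and for $R,R'\in\mathcal R$,
$$|R\triangle R'|\le4,\qquad |R\setminus X|-|R\cap X|=t+2-|X|.\tag{2}$$
Call the $2$-sets in $\mathcal R$ *edges* and the $4$-sets in $\mathcal R$ *quads*. The first part of (2) shows that:

* every quad meets every edge;
* any two quads share at least two points;
* a set in $\mathcal R$ with more than four points has six points and contains every edge, so it equals $S$.

Suppose that some set in $\mathcal R$ has more than two points. We show that $|\mathcal R|\le K$, which is the desired contradiction.

### Step 3. The case $|X|\ne t+2$

Let $V=[n]\setminus X$ if $|X|=t$, and $V=X$ if $|X|=t+4$. By (2), all edges lie in $V$ and $S\notin\mathcal R$. Thus $\mathcal R$ consists of edges and at least one quad. Also by (2), each quad has exactly three points in $V$, which we call its *base*. A base meets every edge, so it is one of the eight transversals of $P_1,P_2,P_3$.

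Let $e_i$ be the largest number of edges meeting an $i$-subset of a base. Let $\mu$ be the largest number of quads with a common base. We claim the following upper bounds.
$$
\begin{array}{c|cccc}
 & e_1&e_2&e_3&\mu\\ \hline
|X|=t & m+1&2m+2&3m+2&t\\
|X|=t+4 & t+3&2t+5&3t+6&m-1
\end{array}
$$

Let $|X|=t$. The fourth point of a quad lies in $X$, so $\mu\le t$. The neighbours of a vertex $v$ lie in $Y(X+v)$, so $e_i\le i(m+1)$. Suppose that $3m+3$ edges meet a base $D$. Then no edge lies inside $D$, and for $v\in D$ the set $Y(X+v)$ is exactly the neighbourhood of $v$. So $Y(X+v)$ misses $X\cup D$. This contradicts (H), because a quad with base $D$ comes from a member of $\mathcal T$ inside $X\cup D$.

Let $|X|=t+4$. The bounds on $e_i$ simply count all pairs in $X$ that meet a given $i$-subset. For a base $D$, the set $Y=Y(X\setminus D)$ meets each $T_i=X\setminus P_i$. It therefore meets each of the three pairs $D\setminus P_i$, so $|Y\cap D|\ge2$. A quad $D+z$ comes from the member $(X\setminus D)+z$, so $z\in Y\setminus D$. Hence $\mu\le m-1$, and the claim is proved.

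Since two quads share two points, any two bases meet, so there are at most four bases. For the same reason, a *repeated* base (one belonging to more than one quad) shares two points with every other base. No three distinct transversals pairwise share two points, since the cube graph has no triangle. This leaves three possibilities.

(a) *There is only one base.* Then $|\mathcal R|\le e_3+\mu$.

(b) *There are exactly two bases, $\{u,v,w\}$ and $\{u,v,w'\}$.* Every edge meets $\{u,v\}$ or equals $\{w,w'\}$. So $|\mathcal R|\le e_2+1+2\mu$.

(c) *Some bases $D,D'$ share just one point $v$.* Every edge contains $v$ or joins $D-v$ to $D'-v$. At most one base is repeated, since two repeated bases would be the only bases and we would be in (b). So $|\mathcal R|\le(e_1+4)+(\mu+3)$.

For $|X|=t$ these bounds are at most $3m+t+2$, $2m+2t+3$ and $m+t+8$. For $|X|=t+4$ they are at most $m+3t+5$, $2m+2t+4$ and $m+t+9$; here $t\ge2$ because $S\subseteq X$. In both lists the last number is at most $2m+2t+4$. Thus $|\mathcal R|\le K$ by (1).

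### Step 4. The case $|X|=t+2$

Call $X$ and its complement the two *sides*. By (2), every set in $\mathcal R$ is *balanced*: it has equally many points on each side.

*Every quad $Q$ lies in the union of any three disjoint edges.* Otherwise $Q$ meets each of the three edges in exactly one point. Two of these points, say $v\in P$ and $v'\in P'$, are on the same side. The members of $\mathcal T$ corresponding to $P,P',Q$ are then pairwise far. Their majority is $X\triangle\{v,v'\}$, which has size $t$ or $t+4$. This contradicts the choice of $X$.

If all edges lie in $S$, then so does every set in $\mathcal R$. The $20$ balanced subsets of $S$ form ten complementary pairs, so (2) gives $|\mathcal R|\le10\le K$.

Otherwise there is an edge $P\not\subseteq S$, which we may assume is disjoint from $P_1\cup P_2$. Then $S\notin\mathcal R$, so there is a quad $Q$. Every quad meets $P_3$ and lies in both $S$ and $P_1\cup P_2\cup P$. Hence $P\cap P_3$ is a single point $v$, and every quad consists of $v$ and three points of $P_1\cup P_2$. Only two such sets are balanced, so there are at most two quads.

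Each remaining member of $\mathcal T$ is either $X$ or a set $X-x+y$ with $\{x,y\}$ meeting $Q$. At most $2(m+1)$ members contain one of the two sets $X-x$ with $x\in Q\cap X$. The rest have $x\in X\setminus Q$ and $y\in Q\setminus X$, so there are at most $2t$ of them. Altogether,
$$|\mathcal R|\le2+2(m+1)+2t\le K.\qquad\blacksquare$$

## 3. The three families

From now on $n,k,t$ are as in Theorem 1. Put
$$p=m+1,\qquad r=t+2,\qquad N=\max\left\{m^2+m+1,\ rm+1,\ \binom{t+4}{2}\right\}.$$
Let $b_j=\binom{n-t-j}{m-j}$, the number of $k$-sets containing a given $(t+j)$-set. We use the following observation twice.

> **(E)** If a family contains all $k$-supersets of an $r$-set $T$, then every cover $S$ with $|S|\le r$ satisfies $|S\cap T|\ge t$.

Indeed, since $n\ge2k$, we can extend $T$ to a $k$-set without adding points of $S$.

Each $\mathcal F_i$ contains all $k$-supersets of the following $r$-sets, which we call its *generators*.

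* For $\mathcal F_1$: the $m^2+m+1$ sets $X+b+c$ with $b\in B$, $c\in C$, and $X+a+y$ with $y\in E_3$.
* For $\mathcal F_2$: the $rm+1$ sets $X$ and $X-x+y$ with $x\in X$, $y\in L$.
* For $\mathcal F_3$: the $\binom{t+4}2$ subsets of $X$ of size $r$.

**Lemma 3.** *Each $\mathcal F_i$ is $t$-intersecting with $\tau_t(\mathcal F_i)\ge t+2$. Moreover, $\max_i f_i\ge N(b_2-2pb_3)$.*

*Proof.* In $\mathcal F_1$, two members either both contain $X$, or share $X-x$ and a point of some $E_i$. In $\mathcal F_2$, two members share at least $t-2$ points of $X$. If they share exactly $t-2$, both contain $L$. If they share exactly $t-1$, one contains $L$ and the other meets $L$. In $\mathcal F_3$, two members share at least $t$ points of $X$. So all three families are $t$-intersecting.

Suppose that $\mathcal F_i$ has a cover $S$ of size $t+1$. By (E), $S$ shares at least $t$ points with each generator.

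For $i=1$, let $j=|X\setminus S|$. The $j+1$ points of $S\setminus X$ include at least $j$ from each of three disjoint pairs $\{b,c\}$, so $j=0$. Then $S=X+y$ with $y\in E_1\cap E_2\cap E_3$, but this intersection is empty.

For $i=2$, we have $|S\cap X|\ge t$. If equality holds, take the generator $X-x+y$ with $x\in S\cap X$ and $y\in L\setminus S$. If $S\subseteq X$, take the member obtained from $X\cup L$ by deleting two points of $S$. In either case the chosen set shares only $t-1$ points with $S$.

For $i=3$, a generator containing three points of $X\setminus S$ shares at most $t-1$ points with $S$.

Each case is a contradiction, so $\tau_t(\mathcal F_i)\ge t+2$.

Finally, the union $V$ of the generators of $\mathcal F_i$ has at most $t+2m+1$ points. For each generator $T$, the number of $k$-sets $F$ with $F\cap V=T$ is at least $b_2-|V\setminus T|\,b_3\ge b_2-2pb_3$. Summing over the generators gives the bound. $\blacksquare$

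## 4. An extremal family has many small covers

Let $\mathcal F\subseteq\binom{[n]}k$ be a largest $t$-intersecting family with $\tau_t(\mathcal F)\ge t+2$. By Lemma 3, $|\mathcal F|\ge\max_i f_i$. To prove Theorem 1, it therefore suffices to show that **$\mathcal F$ is contained in a family of the form $\mathcal F_1$, $\mathcal F_2$ or $\mathcal F_3$.**

Let $\mathcal T$ be the family of covers of $\mathcal F$ of size $r$. Adding a member cannot decrease $\tau_t$, so by maximality $\mathcal F$ contains every $k$-superset of every $T\in\mathcal T$. By (E), $\mathcal T$ is $t$-intersecting. Also:

> **(Y)** If $U$ is not a cover of $\mathcal F$, then some $p$-set $Y(U)$ disjoint from $U$ meets every cover of $\mathcal F$.

To see this, take $F\in\mathcal F$ with $|F\cap U|<t$ and let $Y(U)$ be any $p$ points of $F\setminus U$. Only $t-1$ points of $F$ lie outside $Y(U)$, so every cover meets $Y(U)$. In particular, $Y(U)$ meets every member of $\mathcal F$, and $\mathcal T$ satisfies (H).

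**Lemma 4.** $|\mathcal T|\ge N$.

*Proof.* Put $\rho=b_2/b_3=(n-r)/(p-3)$. For $2\le j<m$ we have $b_j/b_{j+1}=(n-t-j)/(m-j)\ge\rho$. Since $n\ge\binom{r+1}2p^4$ and $(p-3)(p^3+3p^2)=p^4-9p^2$,
$$\rho>\binom{r+1}{2}(p^3+3p^2)\ge\binom r2p^3+rp^3+\frac32r^2p^2\ge\binom r2p^3+2pN.\tag{3}$$
The last step uses $N\le p^2+r^2$. In particular, $\rho>rp$.

Suppose that $d=N-|\mathcal T|\ge1$. Let $\mathcal B$ consist of the members of $\mathcal F$ that contain no member of $\mathcal T$. By Lemma 3 and (3),
$$|\mathcal B|\ge|\mathcal F|-|\mathcal T|\,b_2\ge(d\rho-2pN)\,b_3>d\binom r2p^3b_3.\tag{4}$$

Write $\tau_t(\mathcal F)=t+s$ and $\mathcal B_U=\{F\in\mathcal B:U\subseteq F\}$. Some $t$-subset $A$ of a minimum cover satisfies
$$|\mathcal B|\le\binom{t+s}{t}|\mathcal B_A|\le\binom r2r^{s-2}|\mathcal B_A|.\tag{5}$$
Among the sets $U\supseteq A$ that maximize $p^{|U|}|\mathcal B_U|$, choose a largest one. Then $U$ is a cover of $\mathcal F$, since otherwise some $y\in Y(U)$ would have $|\mathcal B_{U+y}|\ge|\mathcal B_U|/p$. As $\mathcal B_U\ne\emptyset$, we have $U\notin\mathcal T$. So $|U|=t+j$ with $\max\{3,s\}\le j\le m$, and
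$$|\mathcal B_A|\le p^j|\mathcal B_U|\le p^jb_j\le p^3(p/\rho)^{j-3}b_3\le r^{3-j}p^3b_3.\tag{6}$$
Together, (4)–(6) give $d<r^{s+1-j}$. If $s=2$, this implies $d<1$. If $s\ge3$, then $\mathcal T$ is empty and it implies $N=d<r$. Both are impossible. $\blacksquare$

## 5. Proof of Theorem 1

We have $4m<m^2+m+1$. Also $4t+6<\binom{t+4}2$ for $t\ge2$, and $4t+6<4m$ for $t=1$. Hence $|\mathcal T|\ge N>\max\{4m,4t+6\}$. Let $X$ be the centre given by Lemma 2.

### The centre has size $t$

The members of $\mathcal T$ are the sets $X\cup e$, where $e$ runs over the edges of a graph $G$ on $[n]\setminus X$.

Suppose that some $F\in\mathcal F$ has $|F\cap X|\le t-2$. Then $|F\cap X|=t-2$ and every edge lies in $F\setminus X$. This gives $|\mathcal T|\le\binom{m+2}2<m^2+m+1$, a contradiction. Therefore
$$\mathcal E=\{F\setminus X:F\in\mathcal F,\ X\not\subseteq F\}$$
is a nonempty family of $p$-sets. Any two of them meet, since $\mathcal F$ is $t$-intersecting. They have no common point $y$, since $X+y$ is not a cover.

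Every edge meets every member of $\mathcal E$. So a member of $\mathcal E$ that misses a vertex $v$ contains all neighbours of $v$. Thus all degrees are at most $p$, and a vertex of degree $p$ is missed by exactly one member of $\mathcal E$, namely its neighbourhood.

Take any distinct $E,E'\in\mathcal E$, and put $I=E\cap E'$ and $i=|I|$, so that $1\le i\le p-1$. Every edge meets $I$ or joins $E\setminus I$ to $E'\setminus I$. Hence
$$|\mathcal T|\le ip+(p-i)^2=p^2-i(p-i)\le p^2-p+1=m^2+m+1.\tag{7}$$
Since $|\mathcal T|\ge N$, equality holds throughout. Consequently:

1. $i=1$ or $i=p-1$;
2. every vertex of $I$ has degree $p$, and no edge lies inside $I$;
3. every pair joining $E\setminus I$ to $E'\setminus I$ is an edge.

If $i=p-1$, the neighbourhood of a vertex of $I$ is a member of $\mathcal E$ disjoint from $I$, so it shares exactly one point with $E$. In either case, then, $\mathcal E$ has members $E_1=B+a$ and $E_2=C+a$ with $B$ and $C$ disjoint $m$-sets.

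Apply statements 2 and 3 to this pair. By statement 3, every member of $\mathcal E$ contains $B$ or $C$. So $E_1$ and $E_2$ are the only members containing $a$. By statement 2, exactly one member $E_3$ misses $a$, and by symmetry we may assume that it contains $B$. As it meets $E_2$, we have $E_3=B+u$ with $u\in C$.

Each member of $\mathcal F$ not containing $X$ therefore has the form $(X-x)\cup E_j$ with $x\in X$. Since $|E_1\cap E_2|=|E_3\cap E_2|=1$ and $\mathcal F$ is $t$-intersecting, the point $x$ is the same for all these members. Each member containing $X$ must meet $E_1$, $E_2$ and $E_3$. Thus $\mathcal F\subseteq\mathcal F_1$.

### The centre has size $t+2$

Every member of $\mathcal T$ other than $X$ has the form $X-x+y$ with $x\in X$ and $y\notin X$.

Suppose that some $F\in\mathcal F$ has $|F\cap X|<t$. Then $|F\cap X|=t-1$, and every member of $\mathcal T$ has $x\in X\setminus F$ and $y\in F\setminus X$. This gives $|\mathcal T|\le3(m+1)\le4m$, a contradiction. So $X\in\mathcal T$.

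Call $F\in\mathcal F$ *tight* if $|F\cap X|=t$. Every $x\in X$ lies in a tight member $F_x$, because $X-x$ is not a cover. Put $L_x=\{y\notin X:X-x+y\in\mathcal T\}$. For every tight $F$ containing $x$, the set $L_x$ lies in the $m$-set $F\setminus X$. Hence
$$N\le|\mathcal T|=1+\sum_{x\in X}|L_x|\le rm+1\le N.$$
So $L_x=F\setminus X$ whenever $F$ is tight and $x\in F\cap X$.

The equality $N=rm+1$ also forces $t\ge3$. Indeed, it gives $t\ge m-1\ge2$, and for $(t,m)=(2,3)$ we would have $rm+1=13<15=N$.

Any two tight members therefore share at least $t-2\ge1$ points of $X$. It follows that they all have the same part $L$ outside $X$. A member $F$ with $F\cap X=X-x$ shares only $t-1$ points of $X$ with $F_x$, so it meets $L$. Thus $\mathcal F\subseteq\mathcal F_2$.

### The centre has size $t+4$

Here $\mathcal T\subseteq\binom X{t+2}$, and $|\mathcal T|\ge N$ forces equality. If some $F\in\mathcal F$ missed three points of $X$, a member of $\mathcal T$ containing those points would share at most $t-1$ points with $F$. Thus $\mathcal F\subseteq\mathcal F_3$.

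This proves Theorem 1. $\blacksquare$

**Remark.** For $t\ge2$, Lemma 2 also reproves the theorem of Frankl [5] that the original proof quotes. Let $\mathcal H$ be a $t$-intersecting family of $(t+2)$-sets with $\tau_t(\mathcal H)=t+2$. The argument for (Y) gives (H) with $m=3$. A centre of size $t$ or $t+2$ would give a cover of size at most $t+1$. So if $|\mathcal H|>4t+6$, all members lie in one $(t+4)$-set. In particular $|\mathcal H|\le\binom{t+4}2$, with equality only for the complete family on $t+4$ points.
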